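\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\bz}{\mathbf z}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\boldsymbol\varphi}

\begin{document}
\title[Bound states with any number of nodes]
{On the uniqueness of bound states with any number of nodes for a weighted semilinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study radial solutions of
$$\mbox{div}\big(\mathsf q\,\nabla u\big)+\mathsf q\,f(u)=0,\qquad \lim_{|x|\to\infty}u(x)=0,$$
where $f$ is odd and its primitive $F$ is nonpositive in $(0,\beta)$ and increasing beyond its zero $\beta$. We prove that if $sf(s)/F(s)$ is nonincreasing for $s>\beta$, then there is at most one solution with $u(0)>0$ and a given number of sign changes. The admissible weights include those of the Euclidean and hyperbolic spaces of every dimension $n\ge2$. In particular, the Serrin--Tang condition for ground states gives the uniqueness of all bound states, which proves a conjecture of Tang. We also give a second criterion, in terms of $(F/f)'$. Examples show that the exponent in our assumption on the weight is optimal, and that the Pucci--Serrin criterion does not extend to sign changing solutions.
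\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the uniqueness of radial solutions to
$$\mbox{div}\big(\mathsf q\,\nabla u\big)+\mathsf q\,f(u)=0\quad\mbox{in }\mathbb R^n,\qquad \lim_{|x|\to\infty}u(x)=0,$$
where $\mathsf q$ is a positive radial weight. With $q=r^{n-1}\mathsf q$, they are the solutions of
\begin{equation}\label{eq2}
(q\,u')'+q\,f(u)=0\quad\mbox{for }r>0,\qquad u'(0)=0,\qquad\lim_{r\to\infty}u(r)=0.
\end{equation}
By a $k$-th bound state we mean a solution of \eqref{eq2} with $u(0)>0$ and exactly $k-1$ sign changes. A first bound state is a ground state. We write $F(s)=\int_0^sf(t)dt$.

Let first $q=r^{n-1}$, and suppose that $f$ is odd, that $F(\beta)=0$, and that
\begin{equation}\label{sign}
f\le0\ \mbox{ in }[0,b],\qquad f\mbox{ is positive and }C^1\mbox{ for }s>b,\qquad\mbox{where }0<b<\beta.
\end{equation}
After the work of Coffman \cite{coff}, Peletier and Serrin \cite{ps} and Kwong \cite{Kw}, among others, two general criteria for the uniqueness of the ground state were found. Pucci and Serrin \cite{pu-ser} assume
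\begin{equation}\label{PS}
\Bigl(\frac Ff\Bigr)'(s)\ge\frac{n-2}{2n},
\end{equation}
and Serrin and Tang \cite{st} assume that
\begin{equation}\label{ST}
\frac{sf'(s)}{f(s)}\quad\mbox{is nonincreasing for }s>b.
\end{equation}

The uniqueness of higher bound states, conjectured for some classes of $f$ by Berestycki and Lions \cite{bl}, is less understood. Cort\'azar, Garc\'\i a-Huidobro and Yarur treated the second bound state in \cite{cghy1}, and all bound states in \cite{cghy2} when $(F/f)'\ge(n-2)/2$ for $s>\beta$, a condition that forces $n\le4$. Tang \cite{tang} settled the case $f(s)=-s+|s|^{p-1}s$, $n\ge3$, and conjectured the same result for three further families. Several explicit nonlinearities have been treated since then: a sublinear one \cite{zz}, the logarithmic one \cite{lsz}, an odd cubic \cite{cw1}, a zero-mass double power \cite{cw2}, and $-s-\lambda|s|^{m-1}s+|s|^{p-1}s$ for small $\lambda>0$ \cite{gjl} or for $1<m<p$ \cite{chw}. Some structural condition on $f$ is necessary, see \cite{ddg,cgh15}.

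For general weights, Cort\'azar, Garc\'\i a-Huidobro and Herreros \cite{cgh} extended both ground state criteria. They also proved the uniqueness of the second bound state in a sublinear or sub-Serrin situation, and of all bound states under a weighted form of the condition in \cite{cghy2}. Badalucco \cite{bad} extended the theorem of \cite{tang}, for the same $f$, to a class of weights containing the hyperbolic spaces with $n\ge3$.

Throughout the paper $0<c\le\infty$, solutions take values in $(-c,c)$, and $f$ satisfies
\begin{enumerate}
\item[$(f_1)$] $f\in C(-c,c)$ is odd, and there is $\beta\in(0,c)$ such that $F\le0$ in $[0,\beta]$, $F(\beta)=0$ and $f>0$ in $[\beta,c)$,
\item[$(f_2)$] $f\in C^1[\beta,c)$.
\end{enumerate}
Thus in $(0,\beta)$ the function $f$ is only continuous and may change sign many times. Our standing assumptions on the weight are
\begin{enumerate}
\item[$(q_1)$] $q\in C[0,\infty)\cap C^1(0,\infty)$, $q(0)=0$ and $q'>0$ in $(0,\infty)$,
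\item[$(q_2)$] $\mu:=q'/q$ is nonincreasing.
\end{enumerate}
When $1/q\in L^1(1,\infty)$ we set, as in \cite{cgh},
$$\tau(r):=\int_r^\infty\frac{ds}{q(s)},\qquad h(r):=q(r)\tau(r).$$

Our main result covers every bound state and places no bound on the growth exponent of $f$.

\begin{Theorem}\label{main1}
Let $(f_1)$-$(f_2)$ and $(q_1)$-$(q_2)$ hold. Suppose also that
\begin{enumerate}
\item[$(q_3)$] $1/q\in L^1(1,\infty)$ and $h$ is concave,
\item[$(q_4)$] $q\,q'\,\tau^{3/2}$ is nondecreasing,
\end{enumerate}
and
\begin{enumerate}
\item[$(f_3)$] $G(s):=\dfrac{sf(s)}{F(s)}$ is nonincreasing in $(\beta,c)$.
\end{enumerate}
Then for every $k\ge1$ problem \eqref{eq2} has at most one $k$-th bound state.
\end{Theorem}

\begin{rem}\label{r1}
Conditions \eqref{sign} and \eqref{ST} imply $(f_3)$. Condition $(q_4)$ is weaker than the monotonicity of $qh'$, which is assumed together with $(q_3)$ in \cite{bad}.
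\end{rem}

Our second result contains Theorems 3(ii) and 4 of \cite{cgh}, and extends the former from $k\le2$ to all $k$. As we will see, its assumptions make $q'$ locally Lipschitz.

\begin{Theorem}\label{main2}
Let $(f_1)$-$(f_2)$ and $(q_1)$-$(q_2)$ hold. Suppose also that
\begin{enumerate}
\item[$(q_5)$] $q\,q'$ is nondecreasing,
\end{enumerate}
and
\begin{enumerate}
\item[$(f_4)$] $\displaystyle\Bigl(\frac Ff\Bigr)'(s)\ge\frac12\,\operatorname*{ess\,sup}_{r>0}\frac{q\,q''}{(q')^2}$ for all $s\in(\beta,c)$.
\end{enumerate}
Then for every $k\ge1$ problem \eqref{eq2} has at most one $k$-th bound state.
\end{Theorem}

For the Laplacian we obtain:

\begin{corollary}\label{cor}
Let $q=r^{n-1}$, $n\ge2$, and $k\ge1$. There is at most one $k$-th bound state in each of the following cases:
\begin{enumerate}
\item[(i)] $f$ satisfies $(f_1)$-$(f_3)$; in particular, $f$ satisfies $(f_1)$, \eqref{sign} and \eqref{ST};
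\item[(ii)] $f$ satisfies $(f_1)$-$(f_2)$ and $(F/f)'\ge\frac{n-2}{2(n-1)}$ in $(\beta,c)$;
\item[(iii)] $f(s)=a|s|^{p-1}s-\sum_{j=1}^ma_j|s|^{p_j-1}s$ on $\mathbb R$, with $a,a_j,p,p_j>0$ and $\min_jp_j<p$.
\end{enumerate}
\end{corollary}

Part (iii) includes the cubic-quintic equation and proves the conjecture in \cite{tang}. (One of the three families there, $s(s-b)(c-s)$, is not odd and has no sign changing bound states, see \cite{cw1}. Its odd extension falls under (iii).)

One might hope that the weighted ground state criteria, Theorems 1 and 2 of \cite{cgh}, hold for all $k$ with no extra assumption. Our last result shows that both fail for $k=2$, and that the exponent in $(q_4)$ cannot be lowered.

\begin{Theorem}\label{main3}
There are weights satisfying $(q_1)$-$(q_3)$ and functions $f\in C^1(\mathbb R)$ satisfying $(f_1)$ with $c=\infty$, of each of the following kinds.
\begin{enumerate}
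\item[(i)] $q=r^{n-1}$ with any given $n\ge3$, $f$ satisfies \eqref{sign}, inequality \eqref{PS} holds for $s>\beta$, and there are two second bound states.
\item[(ii)] $\tau(0^+)=\infty$, $\inf h'>0$, $f$ satisfies \eqref{sign} and \eqref{ST}, and there are two second bound states.
\item[(iii)] $qq'\tau^\gamma$ is increasing, for any given $\gamma<3/2$, $f$ satisfies $(f_3)$, and there are two ground states.
\end{enumerate}
\end{Theorem}

\begin{rem}
By (i), the constant in Corollary \ref{cor}(ii) cannot be lowered to $\frac{n-2}{2n}$. We do not know its best value.
\end{rem}

The weights $r^\theta$ with $\theta>1$, $r^{\theta+1}+Cr^\theta$ with $\theta\ge1$ and $C>0$, and $\sinh^{n-1}r$ with $n=2,3,\dots$ all satisfy $(q_1)$-$(q_4)$. This is checked in subsection \ref{examples}.

The proofs rest on the initial value problem
\begin{equation}\label{ivp}
u''+\mu(r)u'+f(u)=0,\qquad u(0)=\alpha,\quad u'(0)=0,
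\end{equation}
and on the functionals
$$J=\sqrt{|u'|^2+2F(u)},\qquad qJ\big(hJ+u\operatorname{sgn}u'\big),\qquad q^2J^2.$$
The second agrees with the Pohozaev function when $|u|=\beta$, and the third is used in \cite{cgh}. We show that $J$ and one of the other two increase with $\alpha$ at every crossing of the levels $\pm\beta$. Where $|u|\le\beta$ we compare solutions at equal heights, in the manner of \cite{ps,cghy2,cgh}. Where $|u|\ge\beta$ we follow $\partial u/\partial\alpha$, as in \cite{coff,Kw,tang}. The main new ingredients are the second functional and the explicit barriers \eqref{z0}, \eqref{z1} and \eqref{z2} for the linearized equation. These barriers stay regular at the critical points of $u$, so the same argument can be repeated in every nodal interval.

\section{Preliminaries}

In this section and the next, the assumptions of Theorem \ref{main1} or of Theorem \ref{main2} are in force. Then $q'$ is locally Lipschitz, because $\log q'$ differs by $C^1$ functions both from a nonincreasing and from a nondecreasing function. Identities involving $q''$ are meant almost everywhere. If $\tau$ is finite, $(q_2)$ gives $\tau=\int_r^\infty q'/(\mu q^2)\ge1/(\mu q)$, so that
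$$\ell:=h'=\mu h-1\ge0.$$

\subsection{On the solutions of \eqref{ivp}}\mbox{ }\\

For $\alpha\in(\beta,c)$ we consider the energy
$$I(r,\alpha):=|u'|^2+2F(u),\qquad I'=-2\mu|u'|^2.$$
We follow the solution $u(r,\alpha)$ only in the maximal interval $[0,R(\alpha))$ where $I>0$, and there we set $J=\sqrt I$ and $v=|u'|$. Where $u'\ne0$ we may use the increasing variable $x=u\operatorname{sgn}u'$, and the equation becomes
\begin{equation}\label{xsys}
\frac{dr}{dx}=\frac{q(r)}{qv},\qquad\frac{d(qv)}{dx}=-\frac{q(r)^2f(x)}{qv}.
\end{equation}
This system is continuous in $x$ and of class $C^1$ in the unknowns $(r,qv)$. The next proposition uses only $(f_1)$-$(f_2)$ and $(q_1)$-$(q_2)$.

\begin{proposition}\label{basic}\mbox{ }
\begin{enumerate}
\item[(i)] In $[0,R(\alpha))$ the solution is unique, $|u|\le\alpha$, and $(u,u')$ depends continuously on $\alpha$. The zeros of $u$ are simple, and each critical point is a strict local maximum of $|u|$ with $|u|>\beta$.
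\item[(ii)] If $R(\alpha)=\infty$ and $u$ has finitely many zeros, then $I\to0$ and $u$ tends to a zero of $F$ in $(-\beta,\beta)$.
\item[(iii)] A solution of \eqref{eq2} with $u(0)=\alpha>0$ has $\alpha>\beta$ and vanishes for $r\ge R(\alpha)$. Hence it is determined by $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) At a critical point $2F(u)=I>0$, so $|u|>\beta$ and $uf(u)>0$. Uniqueness holds near such a point by $(f_2)$; at $r=0$ one applies the contraction principle to $u=\alpha-\int_0^rq^{-1}\int_0^sqf(u)$. Elsewhere it follows from \eqref{xsys}. Uniqueness gives continuous dependence, and the rest follows from $0<I\le2F(\alpha)$.

(ii) By (i), $u$ is eventually monotone and has a limit $L$. As $I$ converges, $u'\to0$. Then $u''\to-f(L)$, so $f(L)=0$. Hence $|L|<\beta$ and $0\le\lim I=2F(L)\le0$.

(iii) Again $u'\to0$, so $I$ decreases to $0$. If $I(r_0)=0$, then $u$ is constant, hence zero, in $[r_0,\infty)$. In particular $I(0)>0$.
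\end{proof}

For $k\ge1$ we define the disjoint sets
\begin{eqnarray*}
\mathcal N_k&=&\{\alpha\in(\beta,c):\ u\mbox{ has at least $k$ zeros in }(0,R(\alpha))\},\\
\mathcal G_k&=&\{\alpha\in(\beta,c):\ u\mbox{ has exactly $k-1$ zeros in $(0,R(\alpha))$, and $u\to0$ as }r\to R(\alpha)\}.
\end{eqnarray*}
The set $\mathcal N_k$ is open, and for $\alpha\in\mathcal N_k$ we call $Z_k(\alpha)$ the $k$-th zero. The initial value of a $k$-th bound state lies in $\mathcal G_k$.

We call \emph{outer arcs} the maximal intervals where $|u|\ge\beta$, and \emph{inner arcs} those where $|u|\le\beta$. They alternate, and an outer arc contains exactly one critical point. In an inner arc $u'\neq0$, $x$ increases from $-\beta$, $v=\sqrt{J^2-2F(x)}\ge J$, and
\begin{equation}\label{inner}
\frac{dr}{dx}=\frac1v,\qquad \frac{dJ}{dx}=-\mu(r)\sqrt{1-\frac{2F(x)}{J^2}},\qquad\frac{d(q^2J^2)}{dx}=\frac{4qq'F(x)}{v}\le0.
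\end{equation}
If $\tau$ is finite, the function $A:=hJ+x$ satisfies there
\begin{equation}\label{A}
\frac{dA}{dx}=1+\ell\,\frac Jv-(1+\ell)\frac vJ\le0,\quad\mbox{with strict inequality where }F<0.
\end{equation}
We say that an outer arc is \emph{admissible} if, in the inner arc that follows it, $x$ reaches $0$ or tends to $0$. By \eqref{A}, $A\ge0$ in that inner arc, and $A>0$ if $u$ has a zero in it. In any case $A>0$ at $x=-\beta$, since $f(\beta)>0$ makes $F$ negative just below $\beta$. If $\alpha\in\mathcal N_k\cup\mathcal G_k$, the first $k$ outer arcs are admissible.

\subsection{Barriers for the function $\varphi=\partial u/\partial\alpha$}\mbox{ }\\

Using $(f_2)$ in the outer arcs and \eqref{xsys} in the inner ones, we see that $r$ and $J$ are $C^1$ functions of $\alpha$ at each fixed $x$ of an inner arc. We denote by $\delta$ the derivative with respect to $\alpha$ at fixed $x$. In an outer arc $\varphi=\partial u/\partial\alpha$ solves
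$$\varphi''+\mu\varphi'+f'(u)\varphi=0,$$
with $\varphi(0)=1$, $\varphi'(0)=0$ in the first one. Set
$$\be=(u',u''),\qquad\bp=(\varphi,\varphi'),\qquad(a_0,a_1)\wedge(b_0,b_1)=a_0b_1-a_1b_0.$$
At an endpoint of an outer arc where $|u|=\beta$ we have $J=|u'|$, and therefore
\begin{equation}\label{dJ}
\delta r=-\varphi/u',\qquad J\,\delta J=\be\wedge\bp.
\end{equation}
For a locally Lipschitz pair $\bz=(z_0,z_1)$ we define its defect by
$$D[\bz]:=z_1(z_0'-z_1)-z_0\big(z_1'+\mu z_1+f'(u)z_0\big).$$

\begin{lemma}\label{barrier}
Let $[r_-,r_+]$ be an outer arc with $u>0$, and let $\bz$ be locally Lipschitz in $[r_-,r_+]\setminus\{0\}$. Assume that
\begin{enumerate}
\item[(a)] $D[\bz]\ge0$ a.e., and $D[\bz]>0$ a.e. near $r_+$;
\item[(b)] $\be\wedge\bz>0$ wherever $u'z_0\ge0$;
\item[(c)] if $r_->0$, then $z_0=u'$, $\be\wedge\bp>0$ and $\bz\wedge\bp>0$ at $r_-$; if $r_-=0$, then $z_0>0$ and $z_1/z_0$ is bounded near $0$.
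\end{enumerate}
Then $\be\wedge\bp>0$ and $\bz\wedge\bp>0$ at $r_+$.
\end{lemma}

\begin{proof}
None of the three vectors vanishes; for $\bz$ this follows from (b). We first show that their continuous polar angles can be chosen so that
\begin{equation}\label{order}
\vartheta_{\be}<\vartheta_{\bz}\le\vartheta_{\bp}<\vartheta_{\be}+\pi
\end{equation}
at some point before $r_+$. If $r_->0$, this holds at $r_-$ by (b) and (c).

Let $r_-=0$ and let $r$ be small, so that $u'<0<\varphi$. With $\rho=z_1/z_0$ and $d=q(\varphi'-\rho\varphi)$ we have
$$d'+\rho d=q\varphi D[\bz]/z_0^2\ge0,\qquad d(0^+)=0.$$
Hence $d\ge0$, that is, $\bz\wedge\bp\ge0$. Next, $u''$ is bounded, because $\mu\int_0^rq\le q$ by $(q_2)$. Thus $q\,\be\wedge\bp$ vanishes at $0$, and its derivative is $q\mu'u'\varphi\ge0$. Since $q(0)=0$, $\mu$ is unbounded near $0$, and so $\be\wedge\bp>0$. Taking $\vartheta_{\be}\in(-\frac{3\pi}2,-\frac\pi2)$ and $\vartheta_{\bz},\vartheta_{\bp}\in(-\frac\pi2,\frac\pi2)$ we get \eqref{order}.

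The angle of any nonvanishing pair $\bz$ satisfies
$$\vartheta'=-\sin^2\vartheta-\mu\sin\vartheta\cos\vartheta-f'(u)\cos^2\vartheta-D[\bz]/|\bz|^2.$$
Now $D[\bp]=0$ and $D[\be]=\mu'|u'|^2\le0$. Hence $\vartheta_{\bz}$ is a subsolution and $\vartheta_{\be}+\pi$ a supersolution of the equation for $\vartheta_{\bp}$. The last two inequalities in \eqref{order} therefore persist, and by (a) both are strict at $r_+$. The first one persists because, by (b), $\bz$ is never a positive multiple of $\be$.
\end{proof}

\subsection{On Remark \ref{r1}, Corollary \ref{cor} and some examples}\label{examples}\mbox{ }\\

Assume \eqref{sign} and \eqref{ST}, and let $g=sf'/f$. For $s>\beta$,
$$sf(s)=\int_b^s(1+g)f\,dt\ge(1+g(s))(F(s)-F(b)).$$
As $F(b)\le0$ and $G>0$, this gives $G\ge1+g$. Hence $sG'=G(1+g-G)\le0$, which is $(f_3)$.

Next let $\sigma=qq''/(q')^2$, so that $\sigma\le1$ by $(q_2)$. Since $1+\ell=q'\tau$, condition $(q_4)$ is equivalent to each of
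\begin{equation}\label{q4}
h\ell'+(1+\ell)\big(\ell+\tfrac12\big)\ge0,\qquad\qquad(1+\sigma)(1+\ell)\ge\tfrac32.
\end{equation}
The monotonicity of $qh'$ means $h\ell'+(1+\ell)\ell\ge0$. This proves Remark \ref{r1}.

We now compare Theorem \ref{main2} with Theorems 3(ii) and 4 of \cite{cgh}. Both assume $(q_3)$ with $\ell_\infty=\lim_{r\to\infty}h'>0$. From $(q'\tau)'\le0$ we get $\sigma\le1/(1+\ell_\infty)$. The first of them also assumes $(q_5)$, \eqref{ST} and $g(\beta)\le1+2\ell_\infty$. Then $(F/f)'=1-g/G\ge1/(2+2\ell_\infty)$, and $(f_4)$ holds. Under the assumptions of the second, $\Gamma=\frac\mu h\int_0^rh-\frac12$ is nonnegative and nondecreasing \cite[Remark 4]{cgh}, and $(F/f)'\ge\Gamma(\infty)=1/(2\ell_\infty)$, which gives $(f_4)$. Moreover $qq'=(\Gamma+\frac12)\,h\,q^2/\int_0^rh$, and $q^2/\int_0^rh$ is nondecreasing because $\Gamma\ge0$. So $(q_5)$ holds too.

\begin{proof}[Proof of Corollary \ref{cor}]
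Part (ii) is Theorem \ref{main2}, as $\sigma=\frac{n-2}{n-1}$. For $n>2$ we have $h=r/(n-2)$, and (i) is Theorem \ref{main1}. For $n=2$, (i) follows from (ii), since $(f_3)$ makes $F/f$ increasing.

In (iii), $f/s^p$ and $F/s^{p+1}$ are strictly concave functions of $\log s$ which tend to $-\infty$ as $s\to0$. If $F\le0$ everywhere, there are no bound states. Otherwise let $\beta$ be the first positive zero of $F$, so that $f(\beta)>0$, and let $c\le\infty$ be the first zero of $f$ after $\beta$. In $(\beta,c)$, $\log F$ is a concave function of $\log s$, which is $(f_3)$. Since $f(c)=0$ and $f<0$ in $(c,\infty)$ when $c$ is finite, every bound state has $\max|u|<c$, and (i) applies.
\end{proof}

Finally we check the examples. If $\tau$ is finite and $\sigma$ is nondecreasing, that is, $q/q'$ is concave, then $h$ is concave, as noted in \cite{bad}. Indeed, write $q'=\mathcal Q(q)$. Then $\sigma=d\log\mathcal Q/d\log q$, and
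$$1+h'=\int_1^\infty\frac{\mathcal Q(q)}{\mathcal Q(\lambda q)}\,\frac{d\lambda}\lambda$$
is nonincreasing. This applies to the three families in the introduction, for which also $\sigma\ge0$. By \eqref{q4}, $(q_4)$ then holds if $\sigma\ge1/2$ or $\ell\ge1/2$. The former is true for $\theta\ge2$ and for $\sinh^{n-1}r$ with $n\ge3$, and the latter for $\theta\le2$. For $q=\sinh r$ we have $\tau=\operatorname{artanh}(1/\cosh r)$, and with $y=\cosh^{-2}r$,
$$(1+\sigma)(1+\ell)\ge(2-y)\Big(1+\frac y3+\frac{y^2}5\Big)\ge\frac{23}{15}>\frac32.$$

\section{Uniqueness of bound states}

Theorems \ref{main1} and \ref{main2} are consequences of the next statement.

\begin{proposition}\label{key}
Let $k\ge1$. Under the assumptions of Theorem \ref{main1} or Theorem \ref{main2}:
\begin{enumerate}
\item[(i)] $I(Z_k(\alpha),\alpha)$ is increasing in each component of $\mathcal N_k$;
\item[(ii)] if $\alpha^*\in\mathcal G_k$, then $(\alpha^*,\alpha^*+\varepsilon)\subset\mathcal N_k$ for some $\varepsilon>0$.
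\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof of Theorems \ref{main1} and \ref{main2} from Proposition \ref{key}]
Let $\alpha^*\in\mathcal G_k$. By (ii), $\mathcal N_k$ has a component $(\alpha^*,\bar\alpha)$. Suppose that $\bar\alpha<c$. By (i) there is $\eta>0$ such that $I(r,\alpha)\ge\eta$ for $r\le Z_k(\alpha)$ and $\alpha<\bar\alpha$ close to $\bar\alpha$. Let $\bar Z=\liminf_{\alpha\uparrow\bar\alpha}Z_k(\alpha)$. By continuity, $R(\bar\alpha)\ge\bar Z$ and $I(\cdot,\bar\alpha)\ge\eta$ in $[0,\bar Z)$.

If $\bar Z<\infty$, then $R(\bar\alpha)>\bar Z$. As the zeros of $u(\cdot,\bar\alpha)$ are simple, at least $k$ of them lie in $(0,\bar Z]$. If $\bar Z=\infty$, then $u(\cdot,\bar\alpha)$ has infinitely many zeros by Proposition \ref{basic}(ii). In both cases $\bar\alpha\in\mathcal N_k$, a contradiction. Thus $(\alpha^*,c)\subset\mathcal N_k$ for every $\alpha^*\in\mathcal G_k$, and $\mathcal G_k$ has at most one element.
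\end{proof}

To prove Proposition \ref{key} we define, in the inner arcs,
$$\Pi=\Pi(x,r,J):=\begin{cases}qJ(hJ+x)&\mbox{in the case of Theorem \ref{main1}},\\ q^2J^2&\mbox{in the case of Theorem \ref{main2}}.\end{cases}$$
Where $J>0$ and $\Pi\ge0$, $\Pi$ is increasing in $J$ and nondecreasing in $r$. For given $(x,r)$, each value $\Pi>0$ corresponds to exactly one $J>0$. We need one lemma for each kind of arc.

\begin{lemma}\label{in}
In an inner arc $d\Pi/dx=2F(x)S$. For $\Pi>0$, the factor $S=S(x,r,\Pi)$ is positive, and $S/\sqrt\Pi$ is nondecreasing in $r$ and nonincreasing in $\Pi$.
\end{lemma}

\begin{lemma}\label{out}
Let $[r_-,r_+]$ be an admissible outer arc. If $r_-=0$, or if $\delta J>0$ and $\delta\Pi>0$ at $r_-$, then $\delta J>0$ and $\delta\Pi>0$ at $r_+$.
\end{lemma}

\subsection{Proof of Proposition \ref{key} from Lemmas \ref{in} and \ref{out}}\mbox{ }\\

\noindent\underline{Step 1:} Comparison in an inner arc. Let $u_1$, $u_2$ be solutions with $J_2>J_1$ and $\Pi_2>\Pi_1$ at $x=-\beta$. Suppose that the inner arc of $u_1$ covers $[-\beta,x_*)$, with $\Pi_1\ge0$. We claim that the arc of $u_2$ covers this interval too, that both inequalities persist, that $r_2-r_1$ decreases, and that
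\begin{equation}\label{mono}
\begin{aligned}
J_2-J_1\ &\mbox{ is nondecreasing while }r_2\ge r_1,\\
\sqrt{\Pi_2}-\sqrt{\Pi_1}\ &\mbox{ is nondecreasing while }r_2\le r_1.
\end{aligned}
\end{equation}

As long as both inequalities hold we have $v_2>v_1$, so $r_2-r_1$ decreases. The first line of \eqref{mono} follows from \eqref{inner} and $(q_2)$. The second follows from Lemma \ref{in}, since $d\sqrt\Pi/dx=FS/\sqrt\Pi$ and $F\le0$. (If $\Pi_1$ vanishes at some point, then \eqref{A} shows that $F\equiv0$ from there on, and both $\Pi_j$ stay constant.) By the monotonicity of $\Pi$ in $r$ and $J$, the inequality $J_2>J_1$ implies $\Pi_2>\Pi_1$ when $r_2\ge r_1$, and the converse holds when $r_2\le r_1$. So neither inequality can fail. As $J_2>J_1$ and $r_2-r_1$ is bounded above, $u_2$ can be continued as far as $u_1$. The claim follows.

\medskip
\noindent\underline{Step 2:} Suppose that an inner arc of $u(\cdot,\alpha)$ covers $[-\beta,x_*]$ with $\Pi>0$, and that $\delta J,\delta\Pi>0$ at $-\beta$. We show that $\delta J,\delta\Pi>0$ at $x_*$.

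Apply Step 1 to $u_1=u(\cdot,\alpha)$ and $u_2=u(\cdot,\alpha+\varepsilon)$, with $\varepsilon>0$ small. Near the arc, $\Pi$ and $\partial\Pi/\partial J$ lie between positive constants. Hence there is $\eta>0$, independent of $\varepsilon$, such that
$$\Pi_2-\Pi_1\ge\eta(J_2-J_1)\ \mbox{ if }r_2\ge r_1,\qquad J_2-J_1\ge\eta(\Pi_2-\Pi_1)\ \mbox{ if }r_2\le r_1.$$
As $r_2-r_1$ changes sign at most once, \eqref{mono} shows that both differences stay above a fixed positive multiple of $\varepsilon$. We divide by $\varepsilon$ and let $\varepsilon\to0$.

\medskip
\noindent\underline{Step 3:} Let $\alpha\in\mathcal N_k\cup\mathcal G_k$. Using Lemma \ref{out} and Step 2 alternately, we find that $\delta J,\delta\Pi>0$ at the beginning of the $k$-th inner arc. If $\alpha\in\mathcal N_k$, Step 2 with $x_*=0$ gives (i).

If $\alpha=\alpha^*\in\mathcal G_k$, Step 1 applies in the $k$-th inner arc, with $x_*=0$, to $u_1=u(\cdot,\alpha^*)$ and $u_2=u(\cdot,\alpha^*+\varepsilon)$ for all small $\varepsilon>0$. To obtain (ii) we must show that, as $x\to0$, $r_2$ stays bounded and $J_2$ stays away from $0$.

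If $r_2\ge r_1$ throughout, this follows from \eqref{mono} and $dr_2/dx\le1/J_2$. Otherwise $r_2\le r_1$ and $\sqrt{\Pi_2}-\sqrt{\Pi_1}\ge\eta>0$ for $x$ near $0$, and it suffices to exclude $r_2\to\infty$.

In the case of Theorem \ref{main1}, $\Pi=qJA$ and $qJ$ is nonincreasing. So along $u_2$ the quantity $hv\ge hJ\ge A$ has a positive lower bound, and $\int dr/h=\int dx/(hv)$ is finite. Since $1/h=-(\log\tau)'$ is not integrable at infinity, $r_2$ is bounded.

In the case of Theorem \ref{main2}, $q(r_j)J_j$ decreases to a limit $M_j$, and $M_2\ge M_1+\eta$. Suppose that $r_2\to\infty$. Integrating $|u_2'|\ge M_2/q$ we see that $\tau$ is finite and $|x|\ge M_2\tau(r_2)$. On the other hand, $A\ge0$ along $u_1$, so
$$|x|\le\tau(r_1)q(r_1)J_1\le\tau(r_2)q(r_1)J_1.$$
Letting $x\to0$ we get $M_2\le M_1$, a contradiction.\qed

\medskip
In the two proofs of Lemma \ref{out} below we assume, as we may since $f$ is odd, that $u>0$ in the arc.

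\subsection{Proof of Lemmas \ref{in} and \ref{out} under the assumptions of Theorem \ref{main2}}\mbox{ }\\

By \eqref{inner}, $S=2qq'/\sqrt{\Pi/q^2-2F}$, and Lemma \ref{in} follows from $(q_5)$. For Lemma \ref{out} we take
\begin{equation}\label{z0}
z_0=u'+2\mu\frac Ff(u),\qquad z_1=-f(u).
\end{equation}
With $m=2(F/f)'(u)-1$ we have
$$z_0'-z_1=\mu mu'+2\mu'F/f,\qquad z_1'+\mu z_1+f'z_0=-\mu mf,$$
and therefore
$$D[\bz]=2F\,(\mu^2m-\mu')=2\mu^2F\Big(2\Big(\frac Ff\Big)'-\frac{qq''}{(q')^2}\Big)\ge0.$$
The inequality is strict just before $r_+$, because $(F/f)'(\beta)=1$ and $\sigma\le1$. Next, $\be\wedge\bz=2\mu F+\mu u'z_0$, and $z_0=u'\ne0$ where $F=0$. This gives (b) in Lemma \ref{barrier}. If $r_-=0$, then $z_0\to\infty$ as $r\to0$ while $z_1$ is bounded. Finally, where $u=\beta$,
$$\delta\Pi=2qu'\,\delta(qu')=2q^2(u'\varphi'+f\varphi)=2q^2\,\bz\wedge\bp.$$
Lemma \ref{out} now follows from \eqref{dJ} and Lemma \ref{barrier}.\qed

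\subsection{Proof of Lemmas \ref{in} and \ref{out} under the assumptions of Theorem \ref{main1}}\mbox{ }\\

We use the variable $t=-\log\tau(r)$ and denote $d/dt=h\,d/dr$ by a dot. Then $q=e^th$, $\dot h=\ell h$, and $w:=\dot u=hu'$ satisfies
\begin{equation}\label{teq}
\dot w+w+h^2f(u)=0.
\end{equation}
By $(q_3)$ and \eqref{q4},
\begin{equation}\label{ell}
\ell\ge0,\qquad\dot\ell\le0,\qquad\dot\ell+(1+\ell)^2\ge\tfrac12(1+\ell).
\end{equation}

\begin{proof}[Proof of Lemma \ref{in}]
Set $y=1+x/(hJ)$, $\kappa=J/v\in(0,1]$ and $\lambda=\kappa/(1+\kappa)\le1/2$, so that $\Pi=qhJ^2y$. From \eqref{inner} and $J^2-v^2=2F$ we obtain
\begin{equation}\label{S}
\frac{d\Pi}{dx}=2FS,\qquad S=\frac qv\,B,\qquad B=(1+y)(1+\ell)-\lambda.
\end{equation}
If $\Pi>0$, then $y>0$ and $B\ge(1+\ell)(y+\frac12)>0$.

Fix first $x$ and $r$. Then $v$ and $\lambda$ are nondecreasing in $J$, and $J\partial_Jy=1-y$. Hence
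$$J\partial_J\log S\le\frac{(1-y)_+}{y+\frac12}\le\frac{1+y}{2y}=J\partial_J\log\sqrt\Pi,$$
and $S/\sqrt\Pi$ is nonincreasing in $\Pi$.

Now fix $x$ and $\Pi$, and for the rest of this proof let the dot be the partial derivative in $t$. Differentiating $\Pi=e^t\,hJ\,(hJ+x)$ we get, with $\nu=\ell+y/(1+y)$,
$$\dot J=-\nu J,\qquad\dot v=-\kappa^2\nu v,\qquad\dot\lambda=-\lambda(1-\kappa)\nu,\qquad\dot y=\frac{y(y-1)}{1+y}.$$
Therefore
$$\frac vq\dot S=(1+y)\big(\dot\ell+(1+\ell)^2\big)-(1+\ell)\lambda+(1+\ell)\dot y+\nu\big(\kappa^2B+\lambda(1-\kappa)\big).$$
The last term is at least $\nu\lambda$, because $\kappa^2B\ge\kappa^2(1-\lambda)=\kappa\lambda$. Using $1+\ell-\nu=1/(1+y)$, $\lambda\le(1+\ell)/2$ and \eqref{ell}, we conclude that
\[
\frac vq\dot S\ge\frac{1+\ell}{2(1+y)}\Big((1+y)^2-1+2y(y-1)\Big)=\frac{3(1+\ell)y^2}{2(1+y)}\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{out}]
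Along the arc we write $G=G(u)$ and
$$N=2+4\ell,\quad\omega=\frac wu,\quad Y=e^tw(w+u),\quad V=e^th^2F(u),\quad P=Y+2V,\quad P_1=Y+GV.$$
Here $P$ is the Pohozaev function, and $N=\frac{2n}{n-2}$ when $q=r^{n-1}$. Where $u>\beta$, equation \eqref{teq} gives
\begin{equation}\label{ids}
\begin{gathered}
\dot Y=-GV(1+2\omega),\qquad\dot V=V\Big(\frac N2+G\omega\Big),\qquad\dot P=V(N-G),\\
\dot P_1=V\Big(2\ell G+\omega\big(G(G-2)+uG'\big)\Big),\qquad w^2-u\dot w=e^{-t}P_1.
\end{gathered}
\end{equation}

\noindent\underline{Step 1:} Let $r_0\in[r_-,r_+)$ be the critical point. We show that $P,P_1>0$ in $[r_0,r_+)\setminus\{0\}$; compare \cite[Section 2]{tang}.

At $r_0$ both functions are positive if $r_0>0$, and they tend to $0$ if $r_0=0$. At $r_+$ we have $P=Y=qJA>0$, because the arc is admissible. In $(r_0,r_+)$ the function $N-G$ is nonincreasing, by $(q_3)$ and $(f_3)$, so $\dot P$ can only change sign from positive to negative. It follows that $P>0$, and that $N>G$ near $0$ if $r_0=0$. Where $G\ge2$ we have $P_1\ge P>0$. The set where $G<2$ is an initial part of $(r_0,r_+)$, and $\dot P_1>0$ there. So $P_1>0$ as well.

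Consequently $\dot\omega=-e^{-t}P_1/u^2<0$ in $(r_0,r_+)$. Since $\omega$ starts from $0$ and $Y(r_+)>0$, there is a unique $r_1\in(r_0,r_+)$ with $\omega=-1$. We have $Y\le0$ in $[r_0,r_1]$, and $Y\ge0$ in the rest of the arc.

We look for the barrier in the form $\bz=(\xi,\zeta/h)$. Then
$$h^2D[\bz]=\zeta(\dot\xi-\zeta)-\xi(\dot\zeta+\zeta+h^2f'\xi),\qquad h^2\,\be\wedge\bz=w\zeta-(\dot w-\ell w)\xi.$$

\noindent\underline{Step 2:} In $[r_1,r_+]$, and also in $[r_-,r_0]$ if $r_->0$, we take
\begin{equation}\label{z1}
\xi=w+\psi,\qquad\zeta=-h^2f-a\xi,\qquad\mbox{where}\quad\psi(t,u)=\frac{N(t)}2\frac Ff(u),\quad a=\frac w{2w+u}\in[0,1].
\end{equation}
This is the direction of the variations that leave both $Y$ and $V$ unchanged. Using \eqref{teq} and $f'\psi=(N/2-\psi_u)f$ we find
\begin{gather*}
\dot\xi-\zeta=\psi_t+\psi_uw-w+a\xi,\qquad\dot\zeta+\zeta+h^2f'\xi=-h^2f\psi_u-(\dot a+a)\xi-a\dot\xi,\\
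\dot a+a-a^2=-\frac{h^2uf}{(2w+u)^2}.
\end{gather*}
With $\theta=\xi/(2w+u)$, these give $D[\bz]=f\,(-\psi_t+\psi\psi_u+w-2w\theta-u\theta^2)$. Since $\psi=u\theta+(2\theta-1)w$, this can be written as
$$D[\bz]=f\Big(-\psi_t+\psi\Big(\psi_u-\frac\psi u\Big)+(2\theta-1)^2\,\frac{w(w+u)}u\Big).$$
The three terms are nonnegative, by $(q_3)$, $(f_3)$ and $Y\ge0$ respectively. The second is positive just before $r_+$, because $\psi_u-\psi/u=N/2$ at $u=\beta$. Moreover
$$h^2\,\be\wedge\bz=h^2f\psi+(1+\ell-a)w\xi.$$
This is positive when $w\xi\ge0$: either $\psi>0$, or else $u=\beta$, $\xi=w\ne0$ and $a<1$.

\medskip
\noindent\underline{Step 3:} In $[r_0,r_1]\setminus\{0\}$ we take
\begin{equation}\label{z2}
\xi=w+Cu,\qquad\zeta=\dot w+Cw,\qquad\mbox{where}\quad C=\frac{Y+NV}{2P_1}\ge\frac P{2P_1}>0.
\end{equation}
This is the direction of the variations that leave $P$ and $\omega$ unchanged. At $r_1$, and at $r_0$ if $r_0>0$, we have $Y=0$ and $Cu=\psi$, so \eqref{z1} and \eqref{z2} agree there. Thus $\bz$ is locally Lipschitz in the whole arc. Now
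$$\dot\xi-\zeta=\dot Cu,\qquad\dot\zeta+\zeta+h^2f'\xi=\dot Cw-h^2\big(2\ell f-C(uf'-f)\big).$$
Put $H=G(G-2)+uG'=u(uf'-f)/F$. Then
$$e^th^2D[\bz]=-\dot CP_1+V(\omega+C)(2\ell G-CH).$$
Differentiating $2CP_1=Y+NV$ with the help of \eqref{ids},
$$\dot CP_1=V\Big(\frac{\dot N}2+\frac{N^2}4-\frac G2+2\ell G(\omega-C)-C\omega H\Big).$$
On substitution the terms with $\omega$ cancel. As $4\ell=N-2$, what remains is
$$\frac{D[\bz]}F=-\frac{\dot N}2-C^2uG'+\frac G2(2C-1)^2-\Big(GC-\frac N2\Big)^2.$$
The definition of $C$ says that $2V(GC-N/2)=-(2C-1)Y$. Hence
$$\frac{D[\bz]}F=-\frac{\dot N}2-C^2uG'+(2C-1)^2\,\frac{2GV^2-Y^2}{4V^2}.$$
By Step 1, $0\le-Y<2V$ and $-Y<GV$, so $Y^2<2GV^2$ and $D[\bz]\ge0$. Also
$$h^2\,\be\wedge\bz=Ce^{-t}P_1+\ell w\xi,$$
which is positive when $w\xi\ge0$. We have verified (a) and (b) in Lemma \ref{barrier}.

\medskip
\noindent\underline{Step 4:} If $r_-=0$, then $N>G$ near $0$, so $C\ge1/2$. As $h$ is bounded near $0$, $z_0=hu'+Cu$ is positive and $z_1/z_0=((C-1)u'-hf)/z_0$ is bounded there.

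Where $u=\beta$ we have $z_0=w=hu'$, $a>0$ and $\Pi=Y$. Using $\delta t=-\varphi/w$ and $\dot Y=-e^th^2f\,(2w+u)$,
$$\delta\Pi=e^t\Big((2w+u)\Big(\dot\varphi+\frac{h^2f\varphi}w\Big)+w\varphi\Big)=\frac{e^t}a(\xi\dot\varphi-\zeta\varphi)=\frac qa\,\bz\wedge\bp.$$
Dividing $\bz$ by $h$ divides $D[\bz]$ by $h^2$ and makes $z_0=u'$ at these points. Lemma \ref{barrier}, applied to $\bz/h$, and \eqref{dJ} complete the proof.
\end{proof}

\section{Nonuniqueness of bound states}

In this section $q$ satisfies $(q_1)$-$(q_3)$ and $qq'\to\infty$ as $r\to\infty$. The function $f\in C^1(\mathbb R)$ satisfies $(f_1)$ with $c=\infty$, and $F<0$ in $(0,\beta)$. The solutions of \eqref{ivp} are then unique and global. The three parts of Theorem \ref{main3} are obtained from the next proposition.

\begin{proposition}\label{two}
If $\alpha_1<\alpha_2$, $\alpha_1\in\mathcal N_k$ and $\alpha_2\notin\mathcal N_k$, then there are at least two $k$-th bound states.
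\end{proposition}

\begin{proof}
The component of $\mathcal N_k$ containing $\alpha_1$ is bounded. Let $\bar\alpha$ be either of its endpoints, and let $j\le k-1$ be the number of zeros of $u=u(\cdot,\bar\alpha)$. If $I$ became negative, all nearby solutions would have exactly $j$ zeros. As $I$ is strictly decreasing, it stays positive, and $u\to0$ by Proposition \ref{basic}(ii). It remains to show that $j=k-1$.

By \eqref{inner}, $q^2I<K$ in the last inner arc of $u$, for some $K$. Take a large $\rho$ in this arc. A solution with $\alpha$ close to $\bar\alpha$ has $j$ zeros in $(0,\rho]$, and at $\rho$ it is in an inner arc with $x<0$ and $q^2I<K$. If it had $j+2$ zeros, this arc would reach $x=\beta$. Then \eqref{inner} would give
$$K\ge\frac{4\inf_{r\ge\rho}qq'}{\sup|u'(\cdot,\alpha)|}\int_0^\beta|F(s)|ds,$$
which is false for large $\rho$. So nearby solutions have at most $j+1$ zeros, and $j=k-1$.
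\end{proof}

In parts (ii) and (iii) the weight is defined in the variable $t$. Let $\ell(t)$ be positive, Lipschitz, nonincreasing and constant near $\pm\infty$. We choose $h>0$ with $\dot h=\ell h$, and set $r=\int_{-\infty}^th$ and $q=e^th$. Then $\tau=e^{-t}$ and $h'=\ell$, the assumptions of this section hold, and the equation is \eqref{teq}. We will use that, by \eqref{A}, a solution with $A<0$ in an inner arc has no further zero.

\subsection{Proof of Theorem \ref{main3}(i)}\mbox{ }\\

Let $N=\frac{2n}{n-2}$. Take a smooth concave function $\Phi$ with $\Phi(s)=s$ in $[0,1]$ and $\Phi(s)=\frac34(s+\frac12)$ in $[2,\infty)$. Set $F_0(s)=\Phi(|s|)^N/N$ and $f_0=F_0'$. Then $F_0/f_0=\Phi/(N\Phi')$ has derivative at least $1/N$. Also $NF_0\ge sf_0$, with strict inequality for $|s|\ge2$. We first study \eqref{ivp} for $f_0$ and $\alpha>2$.

Each of these solutions has infinitely many zeros. Otherwise it would be eventually monotone and tend to $0$. For large $r$ the function $y=r^{(n-2)/2}u$ would then solve, in the variable $\log r$, the equation
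$$y''=\frac{(n-2)^2}4\,y-|y|^{N-2}y,$$
with energy $(n-2)P/2$. This energy is positive, because $P(0)=0$ and $P'=q(NF_0-uf_0)$. So $y$ would be periodic and sign changing, a contradiction.

Let $I_j(\alpha)$ be the value of $I$ at the $j$-th zero. We claim that $I_2(\alpha)\to0$ as $\alpha\to\infty$. Up to the first radius $r_\alpha$ where $u=2$,
$$u+\tfrac12=(\alpha+\tfrac12)(1+\lambda^2r^2)^{-\frac{n-2}2},\qquad\lambda=\mbox{const}\cdot(\alpha+\tfrac12)^{\frac2{n-2}}.$$
Hence $r_\alpha\to0$, and $E=u+hu'$ satisfies $E(r_\alpha)\to-\frac12$. We have
$$E'=-hf_0(u),\qquad(r^{n-2}u)'=(n-2)r^{n-3}E.$$
So for small $\rho$ and large $\alpha$, $-1\le u\le2$ and $E=-\frac12+O(\rho^2)+o(1)$ in $[r_\alpha,\rho]$. Thus $u$ has exactly one zero in $(0,\rho]$, and $u(\rho)=-\frac12+O(\rho^2)+o(1)$. It follows that $u(\cdot,\alpha)\to u(\cdot,-\frac12)$ in $C^1_{loc}(0,\infty)$. The limit is a negative solution of $\Delta u+|u|^{N-2}u=0$ whose energy $I$ tends to $0$. This proves the claim.

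We can therefore fix $2<\alpha_1<\alpha_2$ and $m$ with
$$I_2(\alpha_2)<2m<\min\{I_2(\alpha_1),I_1(\alpha_2)\}.$$
For small $\eta>0$ let
$$f(s)=f_0(s)-12m\eta^{-2}s\,(1-|s|/\eta)_+^2.$$
Then $F=F_0-m$ for $|s|\ge\eta$, and $f/s$ is increasing in $(0,\eta)$. So \eqref{sign} holds, with $\beta>\eta$. For $s>\beta$, the derivative $(F/f)'=1-(F_0-m)f_0'/f_0^2$ lies between $1$ and $(F_0/f_0)'$, which gives \eqref{PS}.

Outside the layer $|u|<\eta$ the equation is unchanged, and $I$ is lowered by $2m$. A solution that enters the layer with $I$ bounded away from $0$ crosses it in time $O(\eta)$ and loses energy $O(\eta)$. Hence, for small $\eta$, $u(\cdot,\alpha_1)$ still has two zeros. The energy of $u(\cdot,\alpha_2)$ becomes negative before a second zero. Proposition \ref{two} applies with $k=2$.\qed

\subsection{Proof of Theorem \ref{main3}(ii)}\mbox{ }\\

Take $\Phi\in C^2(\mathbb R)$ with $\Phi=0$ in $(-\infty,-1]$, $\Phi'<0$ in $(-1,0)$ and $\Phi'(y)=y$ for $y\ge0$. Let $y_0>0$ be its positive zero, and let $K=\int_{-1}^{y_0}\sqrt{2|\Phi|}$. We set
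$$F(s)=\eta^2\Phi\Big(\frac{|s|-1}\eta\Big).$$
Then $b=1$, $\beta=1+\eta y_0$ and $f(s)=s-1$ for $s\ge1$, so \eqref{sign} and \eqref{ST} hold.

Fix a small $\varepsilon>0$. Let $W_1=4-\varepsilon$, $W_2=4+\varepsilon$ and $t_j=\log\frac{W_j}{W_j-2}$, so that $\frac12<t_2<\log2<t_1$. For large $L$ let
$$\ell=L\ \mbox{ for }t\le\tfrac14,\qquad\ell=1\ \mbox{ in }[\tfrac12,t_2],\qquad\ell=\tfrac12\ \mbox{ for }t\ge t_1,$$
with $\ell$ affine in between. For $t\le\frac14$ the weight is that of dimension $2+1/L$, and $h=Lr$. While $u\ge1$ the equation is linear. So $u$ first equals $1$ at a radius $r_L\in[2,\pi]$ independent of $\alpha$, the first zero of a Bessel function. We normalize $h$ so that $r_L$ corresponds to $t=0$; then $h=Lr_Le^{Lt}$ for $t\le\frac14$. Define $\eta$ by requiring $4K\eta^2h=\frac74$ at $t=\log2$, so that $\eta=O(e^{-L/8})$. Choose $\alpha_1<\alpha_2$ so that $\dot u=-W_j$ at $t=0$. We now let $L\to\infty$.

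Since $h^2\eta\to0$ uniformly for $t\le\frac1{20}$, the first passage through $[1-\eta,1]$ has no effect in the limit. The solution then follows $u=1-W_j(1-e^{-t})+o(1)$, and it reaches $-1+\eta$ at time $t_j+o(1)$ with speed $W_j-2+o(1)$.

Let $W=hJ$. In the layer $1-\eta\le|u|\le\beta$ we have $|w|=\sqrt{W^2+2h^2|F|}$ and
$$\frac{dW^2}{dx}=-2(1+\ell)|w|+\frac{2\ell W^2}{|w|}=-2(1+\ell)h\sqrt{2|F|}+O(W).$$
As long as $W$ stays away from $0$, a passage through the layer thus takes time $O(\eta)$ and lowers $W^2$ by $2K\eta^2h(1+\ell)+o(1)$. In the outer arc $h^2|f|\ge h^2\eta y_0\to\infty$ and $dW^2/dt=O(W^2)$. So that arc takes time $o(1)$ and changes $W$ by $o(1)$. After the two passages the solution is back at $-1+\eta$ with
$$W^2=4-\tfrac74\big(1+\ell(t_j)\big)+O(\varepsilon)+o(1).$$
This is close to $\frac{11}8$ for $j=1$ and to $\frac12$ for $j=2$; in particular $W$ did stay away from $0$. Thus $A=W+x$ is positive for $j=1$ and negative for $j=2$. As $f=0$ for $|u|\le1-\eta$, the first solution has a second simple zero.

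Fix $L$ large. Both properties persist if we subtract from $f$ a small positive multiple of $s(1-|s|)_+^2$. This preserves \eqref{sign} and \eqref{ST} and makes $F<0$ in $(0,\beta)$. Then $\alpha_1\in\mathcal N_2$ and $\alpha_2\notin\mathcal N_2$, and Proposition \ref{two} applies.\qed

\subsection{Proof of Theorem \ref{main3}(iii)}\mbox{ }\\

Choose $d\in(\frac12,2-\gamma)$, and an integer $n$ so large that $\ell_0=1/(n-2)$ satisfies $(1+2\ell_0)^2<2d$. Let $t_1=\ell_0/(4d)$ and $t_2=0$. We take
$$\ell=\ell_0\ \mbox{ for }t\le0,\qquad\ell=\ell_0-d\,t\ \mbox{ in }[0,2t_1],\qquad\ell=\ell_0/2\ \mbox{ for }t\ge2t_1,$$
with $r=e^{\ell_0t}$ for $t\le0$. In that range the weight is that of $\mathbb R^n$. We have
$$\frac d{dt}\log(qq'\tau^\gamma)=2+\ell-\gamma+\frac{\dot\ell}{1+\ell}>0,$$
while $K(t):=qh(1+2\ell)$ satisfies $\dot K=qh\big((1+2\ell)^2+2\dot\ell\big)<0$ in $(0,2t_1)$.

Let $\chi\ge0$, $\chi\not\equiv0$, be smooth and supported in $(e^{-t_1},1)$, and set
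$$\Lambda_j=\int\chi(s)K(t_j-\log s)\frac{ds}s.$$
Then $\Lambda_1<\Lambda_2$, and we fix $\Lambda$ between them. For small $m>0$ let
$$u_j^*(t)=e^{t_j-t}-m\Lambda e^{-t_j},$$
and let $u_j$ be the solution of \eqref{teq}, with $F=-m\chi(|s|)$, that equals $u_j^*$ while $u_j\ge1$. At $u_j=1$ we have $\Pi=qJA=m\Lambda$. As $m\to0$, $u_j\to e^{t_j-t}$, so in \eqref{S} we have $y\to0$, $\lambda\to\frac12$ and $S\to K/(2u)$. Hence
$$\Pi=m(\Lambda-\Lambda_j)+o(m)\qquad\mbox{when }u_j=e^{-t_1}.$$
We fix $m$ so small that $A>0$ there for $j=1$, $A<0$ there for $j=2$, and $u_j^*(-1)>1$. Then $u_1$ has a simple zero.

It remains to approximate $u_1$ and $u_2$ by solutions of \eqref{ivp}. For $2<p<N=\frac{2n}{n-2}$, let $U_p$ be the positive radial solution of least energy of $\Delta U+U^{p-1}=0$ in the unit ball of $\mathbb R^n$, with $U_p(1)=0$. As $p\to N$, $\int U_p^p$ stays bounded, by comparison with a fixed test function. So the Pohozaev identity gives
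$$|U_p'(1)|^2=(n-2)\Big(\frac Np-1\Big)\int_0^1r^{n-1}U_p^p\,dr\to0.$$
Define $\varepsilon$ by $\varepsilon^{-1/(p-2)}\ell_0|U_p'(1)|=\sqrt{m\Lambda}$, so that $\varepsilon\to0$. Let $T_j$ be the zero of $u_j^*$, and let $R_j=e^{\ell_0T_j}$. Then $R_1>R_2$ and $|\dot u_j^*(T_j)|=\sqrt{m\Lambda}\,e^{-T_j/2}$. The functions
$$\tilde u_j=(\varepsilon R_j^2)^{-1/(p-2)}\,U_p\big(e^{\ell_0t}/R_j\big)$$
solve $\Delta u+\varepsilon u^{p-1}=0$ in balls of $\mathbb R^n$, and their central values satisfy $\alpha_1<\alpha_2$. Since $2\ell_0/(p-2)\to\frac12$, their Cauchy data at $T_j$ tend to those of $u_j^*$. As $\varepsilon\to0$, it follows that $\tilde u_j\to u_j^*$ in $C^1[-1,T_j]$. In particular $\tilde u_j>1$ for $t\le-1$.

Finally let
$$F(s)=-m\chi(|s|)+\frac\varepsilon p\Big(|s|^p-1+(1-s^2)_+^3\Big).$$
Then $\beta=1$, $F<0$ in $(0,1)$, and $G=ps^p/(s^p-1)$ is decreasing for $s>1$. For this $F$ we have $u(\cdot,\alpha_j)=\tilde u_j$ for $t\le-1$. Hence $u(\cdot,\alpha_j)\to u_j$ in $C^1_{loc}[-1,\infty)$ as $p\to N$. For $p$ close to $N$ we get $\alpha_1\in\mathcal N_1$ and $\alpha_2\notin\mathcal N_1$, and Proposition \ref{two} gives two ground states.\qed

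\end{document}
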